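\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\mathrm{post}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ut}{\textsc{Util}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\LR}{\textsc{LogRank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Optimal Unit-Sum Distortion Under Probabilistic Voting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $m$ candidates and unit-sum utilities, the best utilitarian distortion is $\Theta(m^2)$ for deterministic rules and $\Theta(\sqrt m)$ for randomized rules. If rankings instead follow the Plackett-Luce model with inverse temperature $\beta$, then Borda, Copeland and Maximal Lotteries have distortion $O(1+\beta)$. We determine the optimal unit-sum distortion over all voting rules, up to absolute constants, for every $m$ and $\beta$. It is $\Theta(\min\{1+\beta/\ln m,\,m^2\})$ ex post and $\Theta(\min\{1+\beta/\ln m,\,\sqrt m\})$ in expectation. Thus, at a fixed noise level, a large number of candidates is an advantage. We also find a sharp threshold for full efficiency. If $\beta\le(2-\epsilon)\ln m$, a positional scoring rule has distortion $1+o(1)$, whatever the distribution of the voters' utilities. If $\beta\ge(2+\epsilon)\ln m$, no rule does. For $\ln m\ll\beta\le\sqrt m$ the optimum is $(1+o(1))\beta/\ln m$. It is attained by giving position $r$ the score $\frac1r+\dots+\frac1{m-1}$, which needs no knowledge of $\beta$. For $1\le\beta\le\sqrt m$, Borda and all Condorcet-consistent rules have distortion at least $(\frac12-o(1))\beta$.
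\end{abstract}

\section{Introduction}

How much welfare is lost when a collective decision is based on rankings rather than on utilities? The \emph{utilitarian distortion} of a voting rule \citep{PR06} measures this loss by the worst-case ratio of the best welfare to the welfare obtained. In the classical model, each voter's utilities sum to one and voters rank without error. There the answer is discouraging. With $m$ candidates, the optimal distortion is $\Theta(m^2)$ for deterministic rules \citep{CP11,CNPS17} and $\Theta(\sqrt m)$ for randomized rules \citep{BCHLPS15,EKPS24}.

Noisy rankings carry more information, because the frequency of an error reflects the strength of a preference. Suppose that voters follow the Plackett-Luce (PL) model with inverse temperature $\beta$ and have utilities in $[0,1]$. \citet{GHY25} showed that \textsc{MaximalLotteries} has distortion $\frac\beta2\coth\frac\beta2$. \citet{AG26} proved the bound $\beta\coth\frac\beta2$ for \textsc{Borda} and \textsc{Copeland}, two rules whose classical distortion is unbounded. They proposed this as a smoothed analysis of distortion, and asked for the optimal deterministic rule and for lower bounds that hold for all rules.

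We answer these questions for unit-sum utilities, the setting of the classical results. The bounds above hold in this setting, and to our knowledge they were the best available. We show that they are not the right answer. When the noise level is fixed and there are many candidates, a single ranking from each voter is enough to obtain \emph{almost all} of the optimal welfare.

\subsection{Our Contributions}

Let $\D_*(m,\beta)$ be the optimal distortion in expectation. Let $\Dp_*(m,\beta)$ be the optimal ex post distortion, where the elected candidate must itself be good with probability tending to one. Both refer to unit-sum utilities and large electorates (\S\ref{sec:dist}), and $\D_*\le\Dp_*$. Table~\ref{tab:results} lists the bounds for individual rules.

\paragraph{The Optimal Distortion.}
Our first result covers all parameters, and has the two classical bounds as its low-noise regime.

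\begin{theorem}\label{thm:main}
For all $m\ge2$ and $\beta>0$, with absolute implied constants,
\[
\Dp_*(m,\beta)=\Theta\Big(\min\Big\{1+\frac{\beta}{\ln m},\,m^2\Big\}\Big),\qquad
\D_*(m,\beta)=\Theta\Big(\min\Big\{1+\frac{\beta}{\ln m},\,\sqrt m\Big\}\Big).
\]
The ex post bound is attained by a deterministic rule.
\end{theorem}

\paragraph{A Sharp Threshold for Full Efficiency.}
Our second result locates the point at which rankings stop being essentially as good as utilities.

\begin{theorem}\label{thm:threshold}
Fix $\epsilon\in(0,1)$ and let $m\to\infty$.
\begin{enumerate}
\item[(a)] There is a positional scoring rule, depending only on $m$ and $\epsilon$, whose ex post distortion is at most $1+m^{-c}$ for every $\beta\le(2-\epsilon)\ln m$. Here $c=c(\epsilon)>0$.
\item[(b)] Uniformly for $2\ln m\le\beta\le\sqrt m$,
\[
(1-o(1))\Big(\frac{\beta}{\ln m}-1\Big)\le\D_*(m,\beta)\le\Dp_*(m,\beta)\le(1+o(1))\frac{\beta}{\ln m}.
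\]
\end{enumerate}
\end{theorem}

Together, the two theorems show that for $\beta\ge(2+\epsilon)\ln m$ every rule has distortion at least $1+\epsilon-o(1)$.

\paragraph{Beyond Unit-Sum Utilities and Single Winners.}
The scoring rules do not need exact normalization. Take utilities in $[0,1]$, as in \citep{AG26,GHY25}, and fix $\beta$. If each voter's total utility is $o(m)$, the optimal distortion still tends to $1$ (Corollary~\ref{cor:sparse}). The scores can also be used as a reward function over any constrained set of lotteries, such as a KL ball around a reference policy (Corollary~\ref{cor:policy}).

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Voting Rule}&\textbf{Range}&\textbf{Distortion}\\
\midrule
\LR\ (Thm~\ref{thm:lr})&all $\beta$&$O(1+\beta/\ln m)$ ex post\\
&$\beta\le\sqrt m$&$\le(1+o(1))\max\{2,\beta/\ln m\}$ ex post\\
Rule of \S\ref{sec:one} (Thm~\ref{thm:threshold})&$\beta\le(2-\epsilon)\ln m$&$1+o(1)$ ex post\\
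\textsc{Plurality} (Thm~\ref{thm:plu})&$\beta\ge2m\ln(2m)$&$\le4m^2$ ex post\\
\textsc{StableLottery} (Thm~\ref{thm:sl})&$\beta\ge\sqrt m\ln m$&$\le6\sqrt m$ in expectation\\
\textsc{Borda}, Condorcet rules (Thm~\ref{thm:condorcet})&$1\le\beta\le\sqrt m$&$\ge(1-o(1))\frac\beta2\coth\frac\beta2$\\
Every rule (Thm~\ref{thm:lb-exp})&all $\beta$&$\Omega(\min\{1+\beta/\ln m,\sqrt m\})$ in expectation\\
Every rule (Thm~\ref{thm:lb-post})&all $\beta$&$\Omega(\min\{1+\beta/\ln m,m^2\})$ ex post\\
\bottomrule
\end{tabular}
\caption{Bounds for unit-sum utilities and PL rankings in large electorates.}
\label{tab:results}
\end{table}

\paragraph{Technical Overview.}
A unit-sum voter values most candidates at nearly zero, so these candidates form a scale against which the others can be measured. A candidate of utility $u$ beats $k$ worthless candidates with probability $e^{\beta u}/(e^{\beta u}+k)$, and a linear combination of these probabilities can approximate $\beta u$. The difficulty is that the rule does not know which candidates are worthless, and that errors must be small \emph{relative} to welfare.

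For \LR\ we control the errors with an exact Lipschitz inequality. To reach the threshold, we approximate the logarithm by a rational function with poles at negative integers, and expand the effect of the other candidates in finite differences. The lower bounds construct electorates with \emph{identical} ranking distributions. The constant $2$ comes from an identity for PL mixtures (Lemma~\ref{lem:identity}): a favorite of utility about $(\ln m)/\beta$ cannot be told apart from one of utility about $1-(\ln m)/\beta$.

\subsection{Related Work}

\paragraph{Classical Distortion.}
Our low-noise upper bounds adapt the analysis of \textsc{Plurality} by \citet{CP11} and the stable lottery rule of \citet{EKPS24}. Our lower bounds start from the patterns of the classical instances, a good candidate hidden among $\sqrt m$ others \citep{BCHLPS15} and candidates who are often ranked second \citep{CNPS17}. The new task is to realize these patterns by indistinguishable PL mixtures. \citet{CP11} also obtain distortion close to $1$ when voters randomize in a way prescribed by the designer. Here the noise is given.

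\paragraph{Probabilistic Voting and Alignment.}
\citet{GS25} introduced distortion under probabilistic voting, in the metric setting. The closest works are \citep{GHY25,AG26}. Their rule-independent lower bounds use unnormalized utilities and restrict the rule or the information it receives. \citet{GHY25} remark that many comparisons from one voter would reveal that voter's utilities, and our upper bounds extract information of this kind from one ranking. See \citep{Survey26} for a survey of the alignment setting and \citep{BTR26} for groupwise guarantees.

\paragraph{Tools.}
Up to a shift, the \LR\ scores are the log-rank scores of \citet{Savage56}. Comparing one candidate with a set of others is the idea behind stable lotteries \citep{CJMW20}. Rational interpolation through Blaschke products is classical \citep{Walsh}, and so is the use of polynomial inequalities to build indistinguishable mixtures \citep{WY20}. It is known that PL mixtures need not be identifiable \citep{ZPX16}.

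\section{Preliminaries}

There is a set $C$ of $m\ge2$ candidates, and we write $M=m-1$. The $n$ voters have utility vectors $u$ drawn independently from a distribution $\V$. Unless stated otherwise, $u_j\ge0$ and $\sum_ju_j=1$. The welfare of candidate $j$ is $\Ut_j=\E_\V[u_j]$. An optimal candidate has welfare at least $1/m$.

\subsection{The Plackett-Luce Model}

We call $x_j=\beta u_j$ the \emph{level} of $j$ and $w_j=e^{x_j}$ its \emph{weight}. A voter fills the positions from the top, each time drawing a remaining candidate with probability proportional to weight \citep{Luce,Plackett}. The voter then ranks $j$ above all members of a set $T\not\ni j$ with probability $w_j/(w_j+\sum_{i\in T}w_i)$. For a finite measure $\mu$ on utility vectors, $\PL(\mu)$ denotes the induced measure on rankings.

Shifting all levels by a constant does not change the ranking distribution. So any $y\in\mathbb R_{\ge0}^C$ with $\sum_iy_i\le\beta$ is realized by the unit-sum vector
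\begin{equation}\label{eq:lift}
u_j=\frac{y_j}{\beta}+\frac1m\Big(1-\frac1\beta\sum_iy_i\Big).
\end{equation}
In our constructions, a \emph{voter with levels $y$} has these utilities, and unspecified entries of $y$ are zero.

\subsection{Voting Rules}

A voting rule maps $n$ rankings to a possibly random winner $W_n$. It may depend on $m$ and $\beta$. A \emph{positional scoring rule} gives $s(r)\in\mathbb R$ points for position $r$ and elects a candidate with the largest total. We do not require $s$ to be monotone.

For $0\le k\le M$, let $b_k(r)=\binom{m-r}{k}/\binom Mk$. This is the probability that the candidate in position $r$ is above a uniformly random set of $k$ other candidates. Since $b_k$ is a polynomial of degree $k$, every score vector has the form $s=\sum_kc_kb_k$. The expected score of $j$ from a voter with level vector $x$ is then
\begin{equation}\label{eq:score}
S_j(x)=\sum_kc_k\,\E\Big[\frac{w_j}{w_j+V_k}\Big],
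\end{equation}
where $V_k$ is the total weight of a uniformly random $k$-subset of $C\setminus\{j\}$. We use \eqref{eq:score} for arbitrary $x\ge0$.

\begin{definition}[Log Rank]
\LR\ is the scoring rule with $s=\sum_{k=1}^M b_k/k$. Equivalently, $s(r)=\sum_{i=r}^M1/i$.
\end{definition}

The two forms agree because $s(m)=0$ and $s(r)-s(r+1)=\frac1M\sum_{i=0}^{M-1}\binom{M-r}{i}/\binom{M-1}{i}=1/r$.

\subsection{Utilitarian Distortion}\label{sec:dist}

\begin{definition}[Distortion]
The \emph{expected distortion} of a rule $f$ is
\[
\D(f)=\sup_\V\limsup_{n\to\infty}\frac{\max_j\Ut_j}{\E[\Ut_{W_n}]}.
\]
Its \emph{ex post distortion} $\Dp(f)$ is the infimum of all $D$ such that, for every $\V$, we have $\Pr(\max_j\Ut_j\le D\cdot\Ut_{W_n})\to1$. The quantities $\D_*$ and $\Dp_*$ are the infima over all rules.
\end{definition}

Expected distortion is the notion of \citep{GHY25,AG26}. Using the realized average utility in the denominator, as \citep{AG26} does, changes it by a term that vanishes with $n$. Clearly $\D(f)\le\Dp(f)$. A deterministic rule can use noisy ballots as coin flips, so the ex post notion is the natural counterpart of classical deterministic distortion.

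\subsection{Large Elections}

By the law of large numbers, the winner of a scoring rule maximizes $\E_\V[S_j]$ with probability tending to one. Taking expectations gives the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\kappa,\lambda>0$. If $S_B(x)-S_W(x)\ge\kappa x_B-\lambda x_W$ for all $B\ne W$ and all admissible $x$, then the scoring rule has ex post distortion at most $\max\{1,\lambda/\kappa\}$.
\end{lemma}

\section{\LR}

\begin{theorem}\label{thm:lr}
For all $m$ and $\beta$, $\Dp(\LR)=O(1+\beta/\ln m)$. As $m\to\infty$, uniformly for $\beta\le\sqrt m$,
\[
\Dp(\LR)\le(1+o(1))\max\{2,\beta/\ln m\}.
\]
\end{theorem}

Fix two candidates $B,W$ and the levels of all the others. Let $F(a,b)$ be the value of $S_B-S_W$ when $x_B=a$ and $x_W=b$. We need two lemmas. The first says that the score gap never overreacts to the utility of $W$.

\begin{lemma}\label{lem:lip}
For $a,b\ge0$, we have $F(a,b)\ge F(a,0)-b$ and $F(a,0)\ge\frac1M\tanh\frac a2$.
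\end{lemma}

\begin{proof}
Put $p=e^a$ and $q=e^b$. Order the other $M-1$ candidates uniformly at random, and let $Z_k$ be the total weight of the first $k$, with $Z_0=0$. In \eqref{eq:score}, condition on whether the random set contains the other member of $\{B,W\}$. This gives
\[
F(a,b)=\sum_{k=1}^{M-1}\frac1k\Big(1-\frac kM\Big)\E\Big[\frac p{p+Z_k}-\frac q{q+Z_k}\Big]+\frac1M\sum_{k=0}^{M-1}\E\Big[\frac{p-q}{p+q+Z_k}\Big].
\]
When $b=0$ all terms are nonnegative, and the term $k=0$ gives the second claim. Next,
\[
-\partial_bF=\sum_{k=1}^{M-1}\Big(1-\frac kM\Big)\E\Big[\frac{qZ_k/k}{(q+Z_k)^2}\Big]+\frac1M\sum_{k=0}^{M-1}\E\Big[\frac{q(2p+Z_k)}{(p+q+Z_k)^2}\Big].
\]
Let $\psi_k=\E[q/(q+Z_k)]$. Given the set of the first $k$ candidates, $Z_k-Z_{k-1}$ has mean $Z_k/k$. So the expectation in the first sum equals $\E[q(Z_k-Z_{k-1})/(q+Z_k)^2]$, which is at most $\psi_{k-1}-\psi_k$. The expectation in the second sum is at most $\psi_k$, because $(2p+Z)(q+Z)\le(p+q+Z)^2$. Hence
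\[
-\partial_bF\le\sum_{k=1}^{M-1}\Big(1-\frac kM\Big)(\psi_{k-1}-\psi_k)+\frac1M\sum_{k=0}^{M-1}\psi_k=\psi_0=1.\qedhere
\]
\end{proof}

The second lemma says that the gap does react to the utility of $B$. For an integer $\ell\ge1$, define
\[
G(a,\ell)=\int_1^{e^a}\frac{\ell\,dv}{(v+1)(v+\ell+1)}=\ln\frac{(e^a+1)(\ell+2)}{2(e^a+\ell+1)}.
\]
We will use the bounds
\begin{equation}\label{eq:G}
G\ge\frac a2\cdot\frac{\ell}{e^a+\ell+1},\qquad G\ge\tfrac16\min\{a,\ln\ell\},\qquad G\ge\min\{a,\ln\ell\}-\ln4.
\end{equation}
The first two follow from the integral and $v+1\le2v$, restricting to $v\le\ell$ for the second. The third follows from the closed form. Also, for $p=e^a$,
\begin{equation}\label{eq:sumG}
\sum_{k=1}^\ell\Big(\frac1{k+1}-\frac1{p+k}\Big)=\int_1^p\sum_{k=1}^\ell\frac{dv}{(v+k)^2}\ge G(a,\ell).
\end{equation}

\begin{lemma}\label{lem:gain}
Suppose the levels outside $\{B,W\}$ sum to at most $\tau$. Then for $1\le\ell\le M$,
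\[
F(a,0)\ge\Big(1-\frac{\ell\tau}{M\max\{1,a\}}\Big)G(a,\ell).
\]
\end{lemma}

\begin{proof}
Set $x_W=0$ and $p=e^a$. Raising $x_B$ from $0$ to $a$ can only lower $S_W$, and $S_W=S_B$ when $x_B=0$. So $F(a,0)$ is at least the increase in $S_B$. Since $V_k\ge k$,
\[
F(a,0)\ge\sum_{k=1}^M\frac1k\,\E\Big[\frac{(p-1)V_k}{(p+V_k)(1+V_k)}\Big]\ge\sum_{k=1}^\ell\Big(\frac1{k+1}-\frac1{p+k}\Big)\E\Big[\frac{p+k}{p+V_k}\Big].
\]
Let $T$ be the random set that defines $V_k$, and let $z_i=(e^{x_i}-1)/(p+k)$. Convexity of the exponential gives $\min\{1,z_i\}\le x_i/\ln(p+k+1)\le x_i/\max\{1,a\}$. Thus
\[
\frac{p+k}{p+V_k}=\frac1{1+\sum_{i\in T}z_i}\ge1-\sum_{i\in T}\min\{1,z_i\}\ge1-\frac{\sum_{i\in T}x_i}{\max\{1,a\}}.
\]
The last sum has mean at most $\ell\tau/M$. Now apply \eqref{eq:sumG}. (If the factor in the statement is negative, the claim follows from $F(a,0)\ge0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
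For $a\le\beta$ we have $\tanh(a/2)\ge a/(2+\beta)$. Lemmas~\ref{lem:criterion} and~\ref{lem:lip} then bound the distortion by $M(2+\beta)$. This handles bounded $m$, so assume that $m$ is large. We apply Lemma~\ref{lem:gain} with $\tau=\beta$, and write $t=Ma/\beta\le M$. Since $(\ln t)/t$ decreases for $t\ge e$,
\begin{equation}\label{eq:logt}
\ln t\ge\frac{a\ln M}{\beta}\qquad\text{whenever }t\ge e.
\end{equation}

\emph{Case 1: $\beta\le\sqrt m$.} If $a\le\frac1{10}\ln m$, take $\ell=\lfloor m^{1/5}\rfloor$. The first bound in \eqref{eq:G} gives $F(a,0)\ge(\frac12-o(1))a$. If $a>\frac1{10}\ln m$, take $\ell=\lfloor t/\ln m\rfloor$. Here $t\ge\sqrt m$, so $\ln\ell=(1-o(1))\ln t$. The third bound in \eqref{eq:G} and \eqref{eq:logt} give $F(a,0)\ge(1-o(1))\min\{a,a\ln m/\beta\}$. In both cases, Lemma~\ref{lem:lip} yields
\begin{equation}\label{eq:pointwise}
S_B-S_W\ge\frac{1-o(1)}{\max\{2,\beta/\ln m\}}\,x_B-x_W,
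\end{equation}
and Lemma~\ref{lem:criterion} applies.

\emph{Case 2: $\beta>\sqrt m$.} If $t\ge4$, take $\ell=\lfloor t/2\rfloor\ge t^{1/3}$. The second bound in \eqref{eq:G} and \eqref{eq:logt} give $F(a,0)\ge a\ln M/(36\beta)$. As $F(a,0)\ge0$ always, for every $a\le\beta$ we have $F(a,0)\ge\frac{\ln M}{36\beta}(a-4\beta/M)$. Let $W$ maximize the expected score and let $B$ be optimal. By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:additive}
\Ut_B\le\frac{36\beta}{\ln M}\Ut_W+\frac4M.
\end{equation}
To absorb the last term, we show that every voter satisfies
\begin{equation}\label{eq:deficit}
M-mS_W(x)\ge\tfrac16\ln M-2Mx_W.
\end{equation}
The scores sum to $M$, so the left side equals $\sum_{j\ne W}(S_j-S_W)$. Let $x'$ be $x$ with $x_W$ reset to zero. By Lemma~\ref{lem:lip}, the left side is at least $\Gamma-Mx_W$, where
\[
\Gamma=M-mS_W(x')=m\sum_{k=1}^M\frac1k\,\E\Big[\frac1{1+k}-\frac1{1+V_k}\Big]
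\]
and $V_k$ is sampled from $C\setminus\{W\}$. All terms are nonnegative, so \eqref{eq:deficit} holds if $x_W>\beta/2$. Otherwise the other levels sum to at least $\beta/2$, and it suffices to prove $\Gamma\ge\frac16\ln M$.

If one of these levels is at least $\ln m$, then $V_k\ge m+k-1$ with probability at least $k/M$. By \eqref{eq:sumG}, $\Gamma\ge G(\ln m,M)\ge\frac16\ln M$. If all of them are below $\ln m$, the term $k=1$ and concavity give
\[
\Gamma\ge\frac12\sum_{j\ne W}\tanh\frac{x_j}2\ge\frac12\sum_{j\ne W}\frac{x_j}{2\ln m}\ge\frac{\beta}{8\ln m}\ge\ln M.
\]
This proves \eqref{eq:deficit}. Since $\E[S_W]\ge M/m$, we obtain $\beta\,\Ut_W\ge\ln M/(12M)$. Then \eqref{eq:additive} gives $\Ut_B\le84\beta\,\Ut_W/\ln M$.
\end{proof}

Inequality \eqref{eq:pointwise} holds for all pairs of candidates, including $B=W$, so it can be averaged over two lotteries.

\begin{corollary}\label{cor:policy}
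Let $\beta\le\sqrt m$ and let $\mathcal Q$ be any compact set of lotteries over $C$. As $n\to\infty$, a lottery that maximizes the average \LR\ score over $\mathcal Q$ has welfare within a factor $(1+o(1))\max\{2,\beta/\ln m\}$ of the best lottery in $\mathcal Q$.
\end{corollary}

\section{A Scoring Rule with Distortion \texorpdfstring{$1+o(1)$}{1+o(1)}}\label{sec:one}

If all other candidates have level zero, the expected score \eqref{eq:score} equals $R(w_j)$, where
\begin{equation}\label{eq:R}
R(\zeta)=\sum_{k=0}^dc_k\frac{\zeta}{\zeta+k}
\end{equation}
and $d$ is the largest index used. We would like $R$ to be the logarithm. The next lemma shows that this is possible for weights up to almost $d^2$.

\begin{lemma}\label{lem:rational}
Fix $\delta\in(0,1)$. For all large $d$ there are real numbers $c_0,\dots,c_d$ such that $|R(\zeta)-\ln\zeta|\le d^{-1/15}$ on every complex disc $|\zeta-v|\le v/2$ with $v\in[1,d^{2-\delta}]$.
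\end{lemma}

The proof is in Appendix~\ref{app:rational}. By Cauchy's estimate, the lemma implies
\begin{equation}\label{eq:slope}
|vR'(v)-1|\le2d^{-1/15}\qquad\text{for }v\in[1,d^{2-\delta}].
\end{equation}
The remaining work is to show that the other candidates hardly disturb the score. It will suffice to bound derivatives.

\begin{lemma}\label{lem:swap}
Let $\eta<1/2$, and suppose the admissible level vectors lie in a convex, permutation-invariant subset of $\mathbb R^C_{\ge0}$. If all partial derivatives of $S_j(x)-x_j$ are at most $\eta$ in absolute value on this set, then the ex post distortion is at most $(1+2\eta)/(1-2\eta)$.
\end{lemma}

\begin{proof}
Let $x'$ be $x$ with the levels of $B$ and $W$ exchanged. Then $S_W(x)-x_W=S_B(x')-x'_B$. Integrating along the segment from $x'$ to $x$ gives $S_B(x)-S_W(x)\ge x_B-x_W-2\eta(x_B+x_W)$. Apply Lemma~\ref{lem:criterion}.
\end{proof}

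\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Put $\beta_0=(2-\epsilon)\ln m$ and $d=\lfloor m^{1-\epsilon/4}\rfloor$. Take the coefficients of Lemma~\ref{lem:rational} with $\delta=\epsilon/4$. For large $m$ we have $e^{\beta_0}\le d^{2-\delta}$ and $d\le M/2$. We apply Lemma~\ref{lem:swap} on the set $\{x\ge0:\sum_ix_i\le\beta_0\}$. Fix $j$, and write $w=w_j$ and $D_i=w_i-1$ for $i\ne j$. Note that $w+\sum_iD_i\le e^{\beta_0}$.

\paragraph{An exact expansion.}
For a set $H\subseteq C\setminus\{j\}$ of size $h$, let $\Delta_H$ be the iterated forward difference with steps $(D_i)_{i\in H}$. Thus $\Delta_H\phi(w)=\int\phi^{(h)}(w+\sum_{i\in H}t_i)\,dt$, where the integral is over the box $\prod_{i\in H}[0,D_i]$. For any set $T$,
\[
\phi\Big(w+\sum_{i\in T}D_i\Big)=\sum_{H\subseteq T}\Delta_H\phi(w).
\]
Apply this to $\phi(\zeta)=1/(\zeta+k)$ in \eqref{eq:score}. A random $k$-set contains $H$ with probability $(k)_h/(M)_h$, where $(z)_h=z(z-1)\cdots(z-h+1)$. This probability is zero for $h>k$. Moreover, $((k)_h-(-\zeta)_h)/(\zeta+k)$ is a polynomial in $\zeta$ of degree less than $h$, which $\Delta_H$ annihilates. Summing over $k$ gives
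\begin{equation}\label{eq:expansion}
S_j=R(w)+\sum_{h=1}^d\frac{(-1)^h}{(M)_h}\sum_{|H|=h}I_H,\qquad I_H=w\int g_h^{(h)}\Big(w+\sum_{i\in H}t_i\Big)dt,
\end{equation}
where $g_h(\zeta)=(\zeta+1)\cdots(\zeta+h-1)R(\zeta)$.

\paragraph{Bounding one term.}
Let $v\in[1,e^{\beta_0}]$. Replacing $R$ by $R-\ln v$ does not change the derivatives of $g_h$ of order $h$ or more. On the disc $|\zeta-v|\le v/2$ we have $|R(\zeta)-\ln v|\le1$, and $|\zeta+i|\le3iv$ for integers $i\ge1$. Cauchy's estimates therefore give
\begin{equation}\label{eq:cauchy}
|g_h^{(h)}(v)|+v|g_h^{(h+1)}(v)|\le A_h/v,\qquad A_h=2\cdot6^h(h!)^2.
\end{equation}
Let $\Lambda=e^{\beta_0/2}=m^{1-\epsilon/2}$, and let $i^*$ be a heaviest candidate other than $j$. At most one candidate has weight above $\Lambda$. Hence $\min\{w,w_{i^*}\}\le\Lambda$, and $w_i\le\Lambda$ for $i\notin\{j,i^*\}$. Define $\tilde D_{i^*}=w\ln(1+D_{i^*}/w)$, and $\tilde D_i=D_i$ for the other $i\ne j$. Then for every $H$,
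\[
\int\frac{w\,dt}{w+\sum_{i\in H}t_i}\le\prod_{i\in H}\tilde D_i.
\]
Since $\partial/\partial x_j=w\,\partial/\partial w$ and $\partial/\partial x_i=w_i\,\partial/\partial D_i$, this and \eqref{eq:cauchy} imply
\begin{equation}\label{eq:IH}
\Big|\frac{\partial I_H}{\partial x_j}\Big|\le A_h\prod_{i\in H}\tilde D_i,\qquad
\Big|\frac{\partial I_H}{\partial x_i}\Big|\le A_h\Lambda\prod_{i'\in H\setminus\{i\}}\tilde D_{i'}\quad(i\in H).
\end{equation}
In the second bound we used $w_i\le\Lambda$ if $i\ne i^*$, and $ww_i/(w+D_i)\le\min\{w,w_i\}\le\Lambda$ if $i=i^*$.

\paragraph{Summing the terms.}
Let $e_h$ be the elementary symmetric polynomial of degree $h$ in the numbers $\tilde D_i$. We claim that
\begin{equation}\label{eq:eh}
(h!)^2e_h\le(\rho M)^h\quad(0\le h\le d),\qquad\text{where }\rho=\frac{\max\{\beta_0(\beta_0+2)\Lambda,\ e\beta_0d\}}{M}.
\end{equation}
First, $\tilde D_{i^*}\le\min\{D_{i^*},w\beta_0\}\le\beta_0\Lambda$. For $i\ne i^*$, convexity gives $D_i\le2\Lambda x_i/\beta_0$. So $\sum_i\tilde D_i\le(\beta_0+2)\Lambda$. For $h<\beta_0$, the claim follows from $e_h\le(\sum_i\tilde D_i)^h/h!$ and $h!\le\beta_0^h$. For $h\ge\beta_0$, put $\lambda=h/\beta_0\ge1$. Bernoulli's inequality gives $1+\lambda\tilde D_i\le1+\lambda D_i\le e^{\lambda x_i}$, so
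\[
e_h\le\lambda^{-h}\prod_i(1+\lambda\tilde D_i)\le(e\beta_0/h)^h.
\]
Thus $(h!)^2e_h\le(e\beta_0h)^h$, which proves \eqref{eq:eh}.

We have $\rho=O(m^{-\epsilon/4}\ln^2m)$ and $(M)_h\ge(M/2)^h$. Combining \eqref{eq:slope}, \eqref{eq:expansion}, \eqref{eq:IH} and \eqref{eq:eh}, we get
\[
\Big|\frac{\partial S_j}{\partial x_j}-1\Big|\le2d^{-1/15}+2\sum_{h\ge1}(12\rho)^h,\qquad
\Big|\frac{\partial S_j}{\partial x_i}\Big|\le\frac{24\Lambda}{M}\sum_{h\ge1}h^2(12\rho)^{h-1}\quad(i\ne j).
\]
Both bounds are at most a fixed negative power of $m$ when $m$ is large. Lemma~\ref{lem:swap} finishes the proof.
\end{proof}

The same ideas apply to the bounded-range model of \citep{AG26,GHY25} when utilities are sparse on average.

\begin{corollary}\label{cor:sparse}
Let $\beta,\sigma\ge1$, and suppose that every voter has $u\in[0,1]^C$ and $\sum_ju_j\le\sigma$.
\begin{enumerate}
\item[(a)] If $\ell=\lfloor M/(2\sigma\beta)\rfloor\ge2$, then $\Dp(\LR)\le12\max\{1,\beta/\ln\ell\}$.
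\item[(b)] If $\beta$ is fixed and $\sigma=o(m)$, then scoring rules achieve ex post distortion $1+o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), Lemma~\ref{lem:gain} with $\tau=\sigma\beta$ gives $F(a,0)\ge\frac1{12}\min\{a,\ln\ell\}$. Now use $a\le\beta$ and Lemmas~\ref{lem:lip} and~\ref{lem:criterion}.

For (b), fix a large $d\ge e^\beta$ and take the coefficients of Lemma~\ref{lem:rational} with $\delta=1/2$. We have $\E|V_k-k|\le ke^\beta\sigma/M\to0$ for $k\le d$. Hence $\partial S_j/\partial x_j=\sum_kc_k\E[w_jV_k/(w_j+V_k)^2]$ differs from $w_jR'(w_j)$ by $o(1)$, uniformly in $x$. Also $|\partial S_j/\partial x_i|\le\sum_k|c_k|k/M\to0$ for $i\ne j$. By \eqref{eq:slope}, Lemma~\ref{lem:swap} applies with $\eta=2d^{-1/15}+o(1)$. Since $d$ is arbitrary, the claim follows.
\end{proof}

\section{\textsc{Plurality} and \textsc{StableLottery}}

When the noise is very small, the classical optimal rules take over. We check that their guarantees survive.

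\begin{theorem}\label{thm:plu}
If $\beta\ge2m\ln(2m)$, then $\Dp(\textsc{Plurality})\le4m^2$.
\end{theorem}

\begin{proof}
With probability tending to one, the winner $W$ is a candidate whom a random voter ranks first with probability at least $1/m$. Every voter values some candidate at $1/m$ or more. So a voter with $u_W<1/(2m)$ ranks $W$ first with probability at most $e^{-\beta/(2m)}\le1/(2m)$. Hence $\Pr(u_W\ge1/(2m))\ge1/(2m)$, and $\Ut_W\ge1/(4m^2)$.
\end{proof}

We use the following theorem of \citet{CJMW20}. For every profile and every $k\le m$, there is a lottery over $k$-sets $K\subseteq C$ such that, for every candidate, the expected fraction of voters who rank that candidate strictly above all members of $K$ is at most $1/k$. The rule \textsc{StableLottery} \citep{EKPS24} draws such a set with $k=\lceil\sqrt m\rceil$. It then elects a uniform member of $K$ or a uniform member of $C$, each with probability $1/2$.

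\begin{theorem}\label{thm:sl}
If $\beta\ge\sqrt m\ln m$, then $\D(\textsc{StableLottery})\le6\sqrt m$.
\end{theorem}

\begin{proof}
Let $B$ be optimal. If $x_B>\max_{j\in K}x_j+\ln k$, the voter ranks $B$ above all of $K$ with probability at least $1/2$. So for every $u$ and $K$,
\[
u_B\le\sum_{j\in K}u_j+\frac{\ln k}\beta+2\Pr(B\text{ above }K\mid u).
\]
The empirical frequencies of the finitely many events ``$B$ above $K$'' converge to their probabilities. Average over $u$ and then over the lottery, and let $A$ be the expected welfare of a uniform member of $K$. Up to a term that vanishes with $n$, we get $\Ut_B\le2\sqrt m\,A+3/\sqrt m$. The rule has expected welfare $A/2+1/(2m)$, which proves the bound.
\end{proof}

Theorems~\ref{thm:lr}, \ref{thm:plu} and~\ref{thm:sl} give the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:threshold}(b). Indeed, outside the ranges of the last two theorems, $1+\beta/\ln m$ is $O(m)$ and $O(\sqrt m)$, respectively. A fair coin between \LR\ and \textsc{StableLottery} attains the optimal order of expected distortion for all $\beta$ at once.

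\section{\textsc{Borda} and Condorcet-Consistent Rules}

The rules recommended by earlier work do not benefit from normalization. We show this with a unit-sum variant of the two-bloc instance of \citet{GHY25}.

\begin{theorem}\label{thm:condorcet}
Let $m\to\infty$ and $1\le\beta\le\sqrt m$. Then \textsc{Borda} and every Condorcet-consistent rule, including \textsc{Copeland} and \textsc{MaximalLotteries}, have expected distortion at least $(1-o(1))\frac\beta2\coth\frac\beta2$.
\end{theorem}

\begin{proof}
A fraction $p$ of the voters give level $\beta$ to $B$. The rest give level $\delta=m^{-1/4}$ to $W$. The pairwise margins of $B$ and $W$ over any third candidate are $\mu_B=p\tanh\frac\beta2$ and $\mu_W=(1-p)\tanh\frac\delta2$. The margin of $W$ over $B$ is $\mu_W-\mu_B$. Choose $p$ so that $\mu_B=(1-1/m)\mu_W$. With probability tending to one, $W$ is both the Condorcet winner and the \textsc{Borda} winner. However, $\Ut_B\ge p=(1-o(1))\frac\delta2\coth\frac\beta2$, while $\Ut_W\le\delta/\beta+1/m=(1+o(1))\delta/\beta$.
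\end{proof}

\section{Lower Bounds for All Voting Rules}

With an unbounded number of voters, any difference between two ranking distributions can be detected. We therefore need electorates whose ranking distributions agree exactly.

\subsection{Expected Distortion}

Let $P_j(w)$ be the ranking distribution when $j$ has weight $w$ and all others have weight $1$. Let $P_j(w,w')$ be the distribution when, in addition, a uniformly random other candidate has weight $w'$.

\begin{lemma}\label{lem:identity}
For $w,w'\ge1$ and $\theta=w/(w+M)$,
\[
P_j(w)=\theta\,P_j(w+w'-1)+(1-\theta)\,P_j(w,w').
\]
\end{lemma}

\begin{proof}
Both sides are invariant under permutations of $C\setminus\{j\}$, so they are determined by the distribution of the position of $j$. As $b_0,\dots,b_M$ form a basis, it suffices to compare the probabilities that $j$ beats a random set of $k$ others. Put $z=w+w'-1$. Using $1-\theta=\theta M/w$, the probability on the right is
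\[
\theta\frac z{z+k}+\frac{\theta M}{w}\Big[\Big(1-\frac kM\Big)\frac w{w+k}+\frac kM\cdot\frac w{z+k}\Big]=\theta\Big(1+\frac{M-k}{w+k}\Big)=\frac w{w+k}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lb-exp}
For every rule $f$, every integer $1\le k\le m$ and every $1\le w<e^\beta$,
\begin{equation}\label{eq:lb}
\frac1{\D(f)}\le\frac1k+\frac{w+M}{w}\cdot\frac{\ln w+3k\beta/m}{\beta-\ln w}.
\end{equation}
Consequently $\D_*=\Omega(\min\{1+\beta/\ln m,\sqrt m\})$, and the lower bound in Theorem~\ref{thm:threshold}(b) holds.
\end{theorem}

\begin{proof}
Fix a set $K$ of $k$ candidates and let $w'=e^\beta/w$. In the base electorate, each $j\in K$ has a bloc of mass $1/k$ that gives $j$ level $\ln w$. For $B\in K$, obtain $\V_B$ by replacing the bloc of $B$ with the mixture in Lemma~\ref{lem:identity}. The new voters are realizable by \eqref{eq:lift}, because $w+w'-1\le ww'=e^\beta$. All $\V_B$ induce the same ranking distribution. So there is a $B\in K$ that is elected with probability at most $1/k$ for infinitely many $n$.

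In $\V_B$ we have $\Ut_B\ge\theta(\beta-\ln w)/(k\beta)$. A candidate $j\ne B$ receives at most $\ln w/(k\beta)$ from the level in its own bloc. It receives at most $1/(kM)$ as the random candidate of weight $w'$, and at most $1/m$ from the last term of \eqref{eq:lift}. Hence $\Ut_j\le\ln w/(k\beta)+3/m$. Dividing the expected welfare of $f$ by $\Ut_B$ gives \eqref{eq:lb}.

Now set $k=\lceil\sqrt m\rceil$. If $\beta\ge2\ln m$, the choice $w=m$ gives $1/\D(f)\le4\ln m/\beta+25/\sqrt m$. If $\beta<2\ln m$, the claimed order follows from $\D(f)\ge1$. Finally, if $2\ln m\le\beta\le\sqrt m$, take $w=m\ln m$. Then $\theta\to1$, $3k\beta/m\le6$ and $1/k\le1/\beta$, so $1/\D(f)\le(1+o(1))\ln m/(\beta-\ln m)$.
\end{proof}

\subsection{Ex Post Distortion}

For distinct candidates $a,z$, a voter of \emph{type $(g_1,g_2)$} gives level $g_1+g_2$ to $a$ and level $g_2$ to $z$. The type is \emph{feasible} if $g_1,g_2\ge0$ and $g_1+2g_2\le\beta$. Put $L=12\ln m$. The next lemma says that the size of a gap larger than $L$ is nearly invisible, in a norm strong enough to permit an exact correction. For a function $\phi$ on rankings, let $\|\phi\|$ be the maximum of $|\E[\phi\mid u]|$ over unit-sum vectors $u$.

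\begin{lemma}\label{lem:gap}
Suppose two feasible types for the same pair $(a,z)$ differ in one coordinate only, and both values of that coordinate are at least $L$. Then the expectations of any $\phi$ under the two types differ by at most $701m^{-8}\|\phi\|$.
\end{lemma}

The proof, in Appendix~\ref{app:gap}, uses Markov's inequality for polynomials.

\begin{theorem}\label{thm:lb-post}
Every rule has ex post distortion $\Omega(\min\{1+\beta/\ln m,\,m^2\})$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large and $\beta\ge3L$, since otherwise the bound is $O(1)$. Split $C$ into a set $Z$ of two candidates and a set $A$ of the remaining $m-2$. In the base electorate $\V_0$, the pair $(a,z)$ is uniform on $A\times Z$ and every voter has type $(\beta/3,\beta/3)$. Such a voter has $u_a=2/3$ and $u_z=1/3$. For each candidate $c$, define $\V_c$ by changing only the voters whose pair contains $c$:
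\begin{center}
\begin{tabular}{lcc}
&New type&Utility of these voters for $c$\\[2pt]
$c\in A$:&$(L,L)$&at most $2L/\beta+1/m$\\
$c\in Z$:&$(\beta-2L,L)$&$L/\beta$
\end{tabular}
\end{center}

\paragraph{Exact correction.}
Both new types are reached from $(\beta/3,\beta/3)$ in two steps, through $(\beta/3,L)$. By Lemma~\ref{lem:gap}, the vector $\nu_c=\PL(\V_c)-\PL(\V_0)$ satisfies $|\langle\phi,\nu_c\rangle|\le m^{-5}\|\phi\|$ for all $\phi$. The convex hull of the vectors $\pm\PL(u)$, over unit-sum $u$, is compact and has support function $\|\cdot\|$. By the separating hyperplane theorem, it contains $m^5\nu_c$. Hence there are nonnegative measures $J_c,J_c'$ on unit-sum vectors, each of mass at most $m^{-5}$, with $\nu_c=\PL(J'_c)-\PL(J_c)$. Define
\[
\widetilde\V_c=\V_c+J_c+\sum_{c'\ne c}J'_{c'}.
\]
Then $\PL(\widetilde\V_c)=\PL(\V_0)+\sum_{c'\in C}\PL(J'_{c'})$ does not depend on $c$. After normalization, we have $m$ electorates with one ranking distribution. The mass added to $\V_c$ is at most $m^{-4}$.

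\paragraph{Welfare ratio.}
We compute in $\widetilde\V_c$ before normalization, which does not affect ratios. If $c\in A$, then
\[
\Ut_c\le\frac{2L/\beta+1/m}{m-2}+m^{-4},
\]
while each member of $Z$ has welfare at least $1/7$. If $c\in Z$, then $\Ut_c\le L/(2\beta)+m^{-4}$, while the other member of $Z$ has welfare at least $1/6$. In both cases the best welfare exceeds $\Ut_c$ by a factor $\Omega(\min\{\beta/L,m^2\})$.

Under the common ranking distribution, some candidate $c$ is elected with probability at least $1/m$ for infinitely many $n$. The electorate $\widetilde\V_c$ proves the theorem.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}.

\section{Discussion}

For unit-sum utilities, the loss from using noisy rankings is governed by $\beta/\ln m$ until it reaches the classical bound. Noise gives \textsc{Borda} and \textsc{Copeland} finite distortion, but it does not make them optimal. The better rules use the fact that a voter's indifference among most candidates calibrates that voter's opinion of the rest. Three questions remain.

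\begin{openq}
What is the limit of the optimal distortion when $\beta=K\ln m$ for a constant $K>2$?
\end{openq}
Theorem~\ref{thm:threshold} confines it to $[K-1,K]$. Our two upper bounds use different rules, and we have not combined their strengths.

\begin{openq}
How many voters are needed for distortion $1+o(1)$?
\end{openq}
The \LR\ scores are monotone and $O(\ln m)$. By Hoeffding's inequality and \eqref{eq:pointwise}, $m^2\operatorname{polylog}m$ voters suffice for its guarantee when $1\le\beta\le\sqrt m$. The scores of \S\ref{sec:one} may be very large and need not be monotone, and we claim no polynomial sample bound for them. The threshold could be lower for electorates of polynomial size.

\begin{openq}
How does the optimal distortion behave as utilities become dense?
\end{openq}
For fixed $\beta$, Corollary~\ref{cor:sparse} covers total utility $o(m)$ per voter. Our results do not determine the optimum for unrestricted utilities in $[0,1]$, where the other candidates no longer form a known scale.

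\appendix

\section{Proof of Lemma~\ref{lem:rational}}\label{app:rational}

\begin{proof}
Let $\Phi(\zeta)=\prod_{k=1}^d\frac{\zeta-k}{\zeta+k}$ and $T=d^3$. Define
\[
R(\zeta)=\ln T-\int_0^T\frac{1-\Phi(\zeta)\Phi(t)}{\zeta+t}\,dt.
\]

\paragraph{The form of $R$.}
The polynomial $\prod_k(\zeta+k)-\Phi(t)\prod_k(\zeta-k)$ vanishes at $\zeta=-t$. So the integrand is a real polynomial in $\zeta$ of degree less than $d$, with coefficients continuous in $t$, divided by $\prod_k(\zeta+k)$. By partial fractions, $R$ is a real linear combination of $1$ and the functions $1/(\zeta+k)=\frac1k(1-\frac\zeta{\zeta+k})$. It therefore has the form \eqref{eq:R}.

\paragraph{The error.}
Let $|\zeta-v|\le v/2$ with $1\le v\le d^{2-\delta}$. Then
\[
R(\zeta)-\ln\zeta=-\ln(1+\zeta/T)+\Phi(\zeta)\int_0^T\frac{\Phi(t)}{\zeta+t}\,dt.
\]
The first term is $O(1/d)$. The integral is $O(\ln d)$, because $|\Phi(t)|\le1$ and $|\zeta+t|\ge\frac12+t$. It remains to show that $|\Phi(\zeta)|=O(d^{-1/14})$.

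We have $|\zeta-k|^2/|\zeta+k|^2=1-4k\operatorname{Re}\zeta/|\zeta+k|^2$, with $\operatorname{Re}\zeta\ge v/2$ and $|\zeta|\le3v/2$. Hence
\[
-\ln|\Phi(\zeta)|\ge\sum_{k=1}^d\frac{kv}{(3v/2+k)^2}\ge\frac17\sum_{k=1}^d\frac{kv}{\max\{v,k\}^2}.
\]
If $v\le\sqrt d$, the terms with $k\ge v$ contribute at least $\frac17\sum_{v\le k\le d}1/k\ge\frac1{14}\ln d-1$. If $v>\sqrt d$, the terms with $k\ge d/2$ contribute at least $\frac1{28}\min\{v,d^2/v\}\ge\frac1{28}d^{\min\{1/2,\delta\}}$, which exceeds $\ln d$ for large $d$. This proves the bound on $\Phi$, and the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

\begin{proof}
Let $g$ be the coordinate that varies, and put $t=e^{-g}$. The two types correspond to values $t_0\le t_1\le m^{-12}$. Put $t_2=1/(4m^2)$. Decreasing a gap preserves feasibility, so every $t\in[t_0,t_2]$ gives a feasible type. Let $\Psi(t)$ be the expectation of $\phi$ under that type. Then $|\Psi|\le\|\phi\|$ on this interval.

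Rescale the weights so that each candidate above the varying gap has weight $\lambda/t$ for a constant $\lambda\ge1$, and each candidate below it has a constant weight at most $1$. The \emph{state} of the PL process records which of $a,z$ remain and how many other candidates remain. There are at most $4m$ states, and a ranking visits each at most once.

In a state where no candidate above the gap remains, the choice probabilities do not depend on $t$. In any other state, the remaining weight is $\alpha/t+\gamma$, where $\alpha\ge1$ and $0\le\gamma\le m$ depend only on the state. Each choice probability is then a polynomial of degree at most one in $t$, divided by $1+(\gamma/\alpha)t$. Let $Q(t)$ be the product of these denominators over all such states. It follows that $\Psi=P/Q$ for a polynomial $P$ of degree at most $4m$.

On $[t_0,t_2]$ we have $1\le Q\le e$ and $0\le Q'/Q\le4m^2$. In particular $|P|\le e\|\phi\|$. Markov's inequality \citep{BE95} states that a polynomial $P$ of degree at most $N$ satisfies $\max_I|P'|\le2N^2\max_I|P|/|I|$ on any interval $I$. Our interval has length at least $1/(8m^2)$, so $|P'|\le256e\,m^4\|\phi\|$. Therefore
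\[
|\Psi'|\le\frac{|P'|}{Q}+|\Psi|\frac{Q'}{Q}\le701m^4\|\phi\|.
\]
Integrating over $[t_0,t_1]$, which has length at most $m^{-12}$, proves the lemma.
\end{proof}

\end{document}
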